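\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Child}{\mathsf{Child}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}

\title{Rectifiable Doubling Measures on Complete Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
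We prove that a complete metric space carries a doubling measure that is $m$-rectifiable and purely $(m-1)$-unrectifiable in the sense of Federer if and only if it carries a purely $(m-1)$-unrectifiable doubling measure. We also give a necessary and sufficient condition for such a measure to exist with prescribed Hausdorff and packing dimensions. This removes Ahlfors regularity from theorems of Badger and Schul (2025) and Badger (2026). The Lipschitz maps come from a density test: a measure $\mu$ on a complete separable metric space is $m$-rectifiable if $\int_0^1\mu(B(x,r))^{-1/m}\,dr<\infty$ almost everywhere, and the converse holds in ultrametric spaces. As a further consequence, every complete Ahlfors regular space of dimension at least $m$ carries an $m$-rectifiable doubling measure with $\mu(B(x,r))\lesssim r^m\log^{m+\epsilon}(e/r)$, and this is false with $\epsilon=0$.
\end{abstract}

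\maketitle

\section{Introduction}\label{s:intro}

A doubling measure is spread over the whole of its space, so one might expect it to ignore lower-dimensional surfaces. Garnett, Killip, and Schul \cite{GKS} showed otherwise by building doubling measures on $\RR^d$ that are carried by countably many rectifiable curves. In this paper, we determine the spaces in which the analogous phenomenon occurs for $m$-dimensional Lipschitz images.

Following Federer \cite{Federer}, a Borel measure $\mu$ on a metric space $\XX$ is \emph{$m$-rectifiable} if it gives full measure to a countable union of sets $f(E)$, where $E\subset\RR^m$ is bounded and $f:E\to\XX$ is Lipschitz. It is \emph{purely $m$-unrectifiable} if every such set is null; for $m=0$, this says that $\mu$ has no atoms. It is \emph{doubling} with constant $D$ if $0<\mu(B(x,2r))\leq D\mu(B(x,r))<\infty$ for all $x\in\XX$ and $r>0$. The \emph{lower} and \emph{upper local dimensions}
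\[
\ld_\mu(x):=\liminf_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\ud_\mu(x):=\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r},
\]
when constant almost everywhere, are the Hausdorff and packing dimensions of $\mu$. A space with more than one point is \emph{Ahlfors $q$-regular} if it carries a measure $\nu$ with $\nu(B(x,r))\approx r^q$ for all $x$ and $0<r<\diam\XX$.

Badger and Schul \cite[Theorem 1.1]{BS25} proved that a complete Ahlfors $q$-regular space carries an $m$-rectifiable, purely $(m-1)$-unrectifiable doubling measure of Hausdorff dimension $s_H$ and packing dimension $s_P$ whenever $0<s_H\leq s_P<q$ and $m-1<s_P<m$. They conjectured that for $q>m-1$ the endpoints $s_P\in\{m-1,m,q\}$ may be included, and Badger \cite{Badger26} recently confirmed this. Both proofs prescribe the entropy of the measure on every metric cube, and both use Ahlfors regularity to guarantee that every cube has enough children. Outside of the regular setting, 1-rectifiable doubling measures were built on locally quasiconvex spaces in \cite{BLZ}. They exist on all complete doubling spaces, because K\"aenm\"aki, Rajala, and Suomala \cite{KRS} constructed doubling measures of small packing dimension and a theorem of Balka and Keleti \cite{BK} implies that measures of packing dimension less than $m$ are $m$-rectifiable (see \cite[Corollary 1.2]{Badger26}).

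Our main theorem replaces Ahlfors regularity by a condition that is necessary as well as sufficient. For a doubling measure $\nu$ and $t>0$, put
\begin{equation}\label{h-def}
h_\nu(t,x):=\liminf_{r\downarrow0}\ \inf_{r\leq R\leq1}\ \frac{1}{\log r}\,\log\left(R^t\,\frac{\nu(B(x,r))}{\nu(B(x,R))}\right).
\end{equation}
Informally, this is the lower local dimension that results from slowing the decay of $\nu(B(x,r))$ just enough to keep it above $r^t$.

\begin{theorem}\label{t:main}
Let $\XX$ be a complete metric space and let $m\geq1$ be an integer. There is a doubling measure on $\XX$ that is $m$-rectifiable and purely $(m-1)$-unrectifiable if and only if there is a doubling measure on $\XX$ that is purely $(m-1)$-unrectifiable.

Moreover, for all $0<s_H\leq s_P<\infty$, the following are equivalent.
\begin{enumerate}
\item[(A)] There is an $m$-rectifiable, purely $(m-1)$-unrectifiable doubling measure $\mu$ on $\XX$ with
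\begin{equation}\label{dims}
\ld_\mu(x)=s_H\quad\text{and}\quad\ud_\mu(x)=s_P\quad\text{at $\mu$-a.e.~$x$.}
\end{equation}
\item[(B)] We have $m-1\leq s_P\leq m$, and there is a purely $(m-1)$-unrectifiable doubling measure $\nu$ on $\XX$ with
\begin{equation}\label{hyp}
h_\nu(s_P,x)\geq s_H\quad\text{and}\quad\ud_\nu(x)\geq s_P\quad\text{at $\nu$-a.e.~$x$.}
\end{equation}
\end{enumerate}
Given \textup{(B)}, the doubling constant of $\mu$ can be bounded in terms of $s_H$ and the doubling constant of $\nu$.
\end{theorem}

Condition (B) is often easy to check.

\begin{corollary}\label{c:main}
Let $q>m-1$. Suppose that a complete metric space $\XX$ carries a doubling measure $\nu$ such that either
\begin{enumerate}
\item $\nu(B(x,r))\leq C(r/R)^q\,\nu(B(x,R))$ for all $x\in\XX$ and $0<r\leq R\leq1$, or
\item $\ld_\nu(x)=\ud_\nu(x)\geq q$ at $\nu$-a.e.~$x$.
\end{enumerate}
Then \textup{(A)} holds for all $0<s_H\leq s_P\leq q$ with $m-1\leq s_P\leq m$.
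\end{corollary}

Ahlfors $q$-regular spaces satisfy both alternatives, so the corollary contains the existence theorems for doubling measures quoted above. (Badger also builds measures with $s_H=0$ that are not required to be doubling; we do not consider these.) Any complete doubling space whose lower Assouad dimension exceeds $q$ satisfies the first alternative; see \cite{BG,KL}.

\begin{example}
Two simpler hypotheses that one might try in Theorem \ref{t:main} are insufficient. In both examples, the distance between two sequences is $2^{-n}$, where $n$ is the first position at which they differ.
\begin{enumerate}
\item \emph{It is not enough that every ball have large dimension.} Let $\XX$ consist of the sequences in $\{0,\dots,N\}$ generated as follows. Position 1 is free. A nonzero symbol in a free position $n$ makes position $n+1$ free. A zero in a free position $n$ is followed by $n$ forced zeros, and position $2n+1$ is free. Then $\XX$ is compact and doubling, and each ball has Hausdorff dimension at least $\log_2N$. A doubling measure $\mu$ gives each symbol in a free position a conditional probability that is bounded below. By the Borel--Cantelli lemma, at a.e.~$x$, a run of free positions that starts at $l$ has length $O(\log l)$. Hence only $O(\log^2n)$ of the first $n$ positions are free, and $\ud_\mu=0$ a.e. Thus, every doubling measure on $\XX$ is 1-rectifiable.
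\item \emph{One cannot replace $h_\nu$ by $\ld_\nu$.} Let $\XX=\prod_nA_n$, where $A_n$ has one element if $k!<n\leq2\cdot k!$ for some $k$ and four elements otherwise. The uniform measure has $\ld_\nu=1$ and $\ud_\nu=2$. However, every doubling measure $\mu$ has $\ld_\mu\leq\ud_\mu/2$, because balls do not shrink along the stretches with $\#A_n=1$. So $s_H=s_P=1$ cannot be attained.
\end{enumerate}
\end{example}

To produce Lipschitz maps, we use the following test in place of the square packing construction of \cite{BS25}. It assumes no doubling of the measure or of the space.

\begin{theorem}\label{t:test}
Let $\mu$ be a Borel measure on a complete separable metric space $\XX$ that is finite on bounded sets. For each integer $m\geq1$, put
\begin{equation}\label{W-def}
W_m(x):=\int_0^1\frac{dr}{\mu(B(x,r))^{1/m}}.
\end{equation}
Then $\mu\res\{W_m<\infty\}$ is $m$-rectifiable. If $\XX$ is ultrametric, then $\mu\res\{W_m=\infty\}$ is purely $m$-unrectifiable.
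\end{theorem}

Since $\ud_\mu(x)<m$ implies $W_m(x)<\infty$, this strengthens the consequence of \cite{BK} mentioned above. A dyadic version of the first assertion for $m=1$ and $\XX=\RR^d$ is in \cite{BS16}. The test lets us measure how close to $m$-dimensional a rectifiable doubling measure can be, on a finer scale than the equality $s_H=s_P=m$ obtained in \cite{Badger26}.

\begin{theorem}\label{t:gauge}
Let $m\geq1$ be an integer, let $q\geq m$, and let $\psi:(0,1]\to(0,\infty)$ be nonincreasing with $\psi(r/2)/\psi(r)\to1$ as $r\downarrow0$. Consider the statement:
\begin{enumerate}
\item[$(*)$] every complete Ahlfors $q$-regular space carries an $m$-rectifiable, purely $(m-1)$-unrectifiable doubling measure $\mu$ with $\mu(B(x,r))\lesssim r^m\psi(r)$ for all $x$ and all $0<r\leq1$.
\end{enumerate}
When $m\geq2$, the statement $(*)$ holds if and only if
\begin{equation}\label{dini}
\int_0^1\psi(r)^{-1/m}\,\frac{dr}{r}<\infty.
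\end{equation}
When $m=1$, \eqref{dini} is necessary, and it is sufficient that $\int_0^1\psi(r)^{-p}\,dr/r<\infty$ for some $0<p<1$. In particular, for all $m\geq1$ and $a\geq0$, $(*)$ holds with $\psi(r)=\log^a(e/r)$ if and only if $a>m$.
\end{theorem}

For example, the first Heisenberg group carries a 4-rectifiable doubling measure with $\mu(B(x,r))\lesssim r^4\log^{4+\epsilon}(e/r)$. The threshold $a>m$ is sharp for the class of regular spaces, but particular spaces can do better. Let $2\leq m<d$ and $a>1$. The product of Lebesgue measure on $\RR^{m-1}$ with a 1-rectifiable measure on $\RR^{d-m+1}$ from Theorem \ref{t:gauge} is an $m$-rectifiable doubling measure on $\RR^d$ with $\mu(B(x,r))\lesssim r^m\log^a(e/r)$. We expect that this is optimal in $\RR^d$, but we have not proved it.

\begin{conjecture}
If $m<d$ and $\mu$ is an $m$-rectifiable doubling measure on $\RR^d$, then $\int_0^1r^{m-1}\mu(B(x,r))^{-1}\,dr<\infty$ at $\mu$-a.e.~$x$.
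\end{conjecture}

The proof of Theorem \ref{t:main} uses feedback instead of prescribed entropies. The new measure divides the mass of a cube in the same proportions as $\nu$, unless the cube has become too light. In that case, it moves most of the mass to one child. The difficulty is that $\mu$ is typically singular to $\nu$, whereas \eqref{hyp} holds only $\nu$-almost everywhere. We resolve this by choosing the favored children at random, so that the expectation of $\mu$ is $\nu$, as in a multiplicative cascade \cite{KP}.

The paper is organized as follows. In \S\ref{s:trees}, we build Lipschitz maps from weighted trees, and in \S\ref{s:density}, we prove Theorem \ref{t:test}. Facts about metric cubes are collected in \S\ref{s:cubes}. The feedback construction is carried out in \S\ref{s:reflected}. We prove Theorem \ref{t:main} and Corollary \ref{c:main} in \S\ref{s:main}, and Theorem \ref{t:gauge} in \S\ref{s:gauge}.

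\begin{remark}[notation]
Distance is written $|x-y|$. Closed and open balls are $B(x,r)$ and $U(x,r)$, and $B(E,r)$ and $U(E,r)$ are the corresponding neighborhoods of a set $E$. We put $\gap(E,F):=\inf\{|x-y|:x\in E,\,y\in F\}$, with $\inf\emptyset=\infty$. We write $x\lesssim y$ for $x\leq Cy$ and $x\approx y$ for $x\lesssim y\lesssim x$. A Lipschitz map into a complete space extends to the closure of its domain, so we may always take domains to be compact. A complete space that carries a doubling measure has compact closed balls.
\end{remark}

\section{Weighted trees and Lipschitz maps}\label{s:trees}

Let $T$ be a rooted tree in which each vertex has finitely many children, and let $\partial T$ be the compact space of its infinite branches. Suppose that each vertex $v$ is assigned a point $z_v\in\XX$, and that each vertex $v$ with parent $v^\uparrow$ is assigned a length $e_v\geq|z_v-z_{v^\uparrow}|$. Suppose also that the points $z_v$ converge along each branch, uniformly over all branches. Their limits define a continuous map $\Phi:\partial T\to\XX$. Given a Borel probability measure $\theta$ on $\partial T$, let $\theta(v)$ denote the measure of the set of branches through $v$.

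The sum in the next lemma is the cost of a branched transport network (see \cite{BCM}) with exponent $1-1/m$. We bound by it the total variation of a map defined on $[0,1)^m$.

\begin{lemma}[finite cost implies rectifiability]\label{l:tree}
If the sum $\sum e_v\,\theta(v)^{1-1/m}$ over non-root vertices with $\theta(v)>0$ is finite, then the image measure $\Phi_\#\theta$ is $m$-rectifiable.
\end{lemma}

\begin{proof}
Discard the vertices with $\theta(v)=0$. Choose intervals $I_v\subset[0,1)$ of length $\theta(v)$, closed on the left and open on the right, so that the intervals of the children of $v$ partition $I_v$. Let $\iota:[0,1)^m\to[0,1)$ interleave the binary digits of the coordinates. The preimage of a $2^m$-adic interval of length $2^{-mk}$ is a dyadic cube of side $2^{-k}$, so $\iota$ preserves Lebesgue measure. Put $S_v:=\iota^{-1}(I_v)$.

We claim that the perimeter of $S_v$ in $\RR^m$ is at most $C_m\theta(v)^{1-1/m}$. When $m=1$, the set $S_v$ is an interval. When $m\geq2$, note that $I_v$ is, up to a null set, the union of the maximal $2^m$-adic intervals that it contains, and at most $2^{m+1}$ of these have any given length. Hence the perimeter is at most a constant times the sum of $2^{-k(m-1)}$ over all $k$ with $2^{-mk}\leq\theta(v)$, which proves the claim. It follows that $\sigma:=\sum_ve_v|D\chi_{S_v}|$ is a finite measure on $\RR^m$.

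Each $y\in[0,1)^m$ determines the branch of vertices $v$ with $y\in S_v$, and under Lebesgue measure this branch has law $\theta$. Let $F(y)$ be its image under $\Phi$. Then $F$ pushes Lebesgue measure forward to $\Phi_\#\theta$. By the triangle inequality along the two branches,
\begin{equation}\label{F-bound}
|F(y)-F(y')|\leq\sum_ve_v\,|\chi_{S_v}(y)-\chi_{S_v}(y')|.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Every $u\in BV(\RR^m)$ satisfies
\[
|u(y)-u(y')|\leq C_m|y-y'|\big(\mathcal M|Du|(y)+\mathcal M|Du|(y')\big)
\]
for all $y,y'$ outside of a null set; see \cite[proof of Theorem 5.34]{AFP}. Apply this to the countably many finite sums $u=\sum\pm e_v\chi_{S_v}$ over distinct vertices, all of which have $|Du|\leq\sigma$. Choosing the signs according to $y$ and $y'$, we find that the right side of \eqref{F-bound} is at most $C_m|y-y'|(\mathcal M\sigma(y)+\mathcal M\sigma(y'))$ for all $y,y'$ outside of a single null set. Because $\mathcal M\sigma<\infty$ a.e., almost all of $[0,1)^m$ is covered by countably many compact sets on which $F$ is Lipschitz. Their images carry $\Phi_\#\theta$.
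\end{proof}

\section{Densities, ultrametrics, and rectifiability}\label{s:density}

We now prove Theorem \ref{t:test}.

\subsection{The sufficient condition}
The integral \eqref{W-def} is familiar from the theory of majorizing measures \cite{Talagrand}. We borrow from Bednorz \cite{Bednorz} the device of indexing balls by mass instead of radius.

The function $W_m$ is lower semicontinuous by Fatou's lemma, and $\mu$ has only countably many atoms. By inner regularity, it suffices to prove that $\mu\res Y$ is $m$-rectifiable when $Y$ is a compact set of positive measure that contains no atom and $W_m\leq A$ on $Y$.

\emph{Radii.} For $x\in Y$ and $r\leq1$, we have $\mu(B(x,r))\geq(r/A)^m$. Let $\Lambda:=10$ and fix $k_0$ with $A\Lambda^{-k_0}\leq1$. For $k\geq k_0$ and $x\in Y$, define
\[
\rho_k(x):=\min\{r\geq0:\mu(B(x,r))\geq\Lambda^{-mk}\}.
\]
Then $\rho_k$ is 1-Lipschitz and $0<\rho_{k+1}\leq\rho_k\leq A\Lambda^{-k}$. If $r<\rho_k(x)$, then $\Lambda^k<\mu(B(x,r))^{-1/m}$. Therefore,
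\begin{equation}\label{rho-sum}
\sum_k\Lambda^k\rho_k(x)=\int_0^1\sum_{k:\,\rho_k(x)>r}\Lambda^k\,dr\leq2W_m(x)\leq2A.
\end{equation}

\emph{Nets.} Fix $k$. Choose $z^1,z^2,\dots$ successively, letting $z^i$ minimize $\rho_k$ on the compact set
\[
\{x\in Y:|x-z^j|\geq4\rho_k(x)\text{ for all }j<i\}
\]
for as long as this set is nonempty. The radii $\rho_k(z^i)$ are nondecreasing in $i$, so the balls $B(z^i,\rho_k(z^i))$ are disjoint. They lie in $B(Y,1)$ and have mass at least $\Lambda^{-mk}$. Hence the process stops and produces a finite set $V_k$. For $x\in Y$, let $\pi_k(x)$ be the first chosen point with $|x-\pi_k(x)|<4\rho_k(x)$. By minimality, $\rho_k(\pi_k(x))\leq\rho_k(x)$. We claim that
\begin{equation}\label{local-min}
z\in V_k,\quad x\in Y,\quad|x-z|\leq2\rho_k(z)\quad\Longrightarrow\quad\rho_k(z)\leq2\rho_k(x).
\end{equation}
Otherwise, $\pi_k(x)$ was chosen before $z$ and yet $|z-\pi_k(x)|<2\rho_k(z)+4\rho_k(x)<4\rho_k(z)$, which is impossible.

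\emph{The tree.} Let $T$ have the disjoint union of the sets $V_k$ as its vertices. The parent of $z\in V_{k+1}$ is $\pi_k(z)\in V_k$, and $e_z:=4\rho_k(z)\leq4A\Lambda^{-k}$. Add a root, placed at any point of $Y$, and join it to $V_{k_0}$ by edges of length $\diam Y$. Branches converge uniformly to points of $Y$. Given $x\in Y$, the set of vertices $z\in V_k$ ($k\geq k_0$) with $|z-x|\leq5A\Lambda^{-k}$ meets every level and is closed under the maps $z\mapsto z^\uparrow$ between these levels. By K\"onig's lemma, $\Phi$ maps $\partial T$ onto $Y$. A continuous surjection of compact metric spaces has a Borel right inverse, so there is a probability measure $\theta$ on $\partial T$ with $\Phi_\#\theta=\mu(Y)^{-1}\mu\res Y$.

\emph{The cost.} Since $t^{1-1/m}\leq\Lambda^kt+\Lambda^{k-mk}$ for all $t>0$, Lemma \ref{l:tree} applies provided that
\[
\Sigma_1:=\sum_k\sum_{z\in V_{k+1}}\Lambda^k\rho_k(z)\theta(z)\qquad\text{and}\qquad\Sigma_2:=\sum_k\sum_{z\in V_{k+1}}\Lambda^{k-mk}\rho_k(z)
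\]
are finite.

For $\Sigma_1$, take a branch $(z_k)$ with limit $x$, and let $d_k:=|z_k-x|\leq5A\Lambda^{-k}$. We have
\[
d_k\leq d_{k+1}+4\rho_k(z_{k+1})\leq5d_{k+1}+4\rho_k(x).
\]
By \eqref{rho-sum}, every partial sum $S$ of $\sum_k\Lambda^kd_k$ satisfies $S\leq\frac12(S+5A)+8A$, so $S\leq21A$. Thus, $\sum_k\Lambda^k\rho_k(z_{k+1})\leq\sum_k\Lambda^k(\rho_k(x)+d_{k+1})\leq5A$. Integrating over branches gives $\Sigma_1\leq5A$.

For $\Sigma_2$, put $B_z:=B(z,\rho_{k+1}(z))$ for $z\in V_{k+1}$, so that $\Lambda^{-mk}\leq\Lambda^m\mu(B_z)$. Given $y\in\XX$, let $y^*$ be a point of $Y$ nearest to $y$. If $y\in B_z$, then $|y^*-z|\leq2\rho_{k+1}(z)$, and \eqref{local-min} gives
\[
\rho_k(z)\leq\rho_k(y^*)+2\rho_{k+1}(z)\leq5\rho_k(y^*).
\]
The balls $B_z$ in each level are disjoint. Hence $\sum_k\sum_z\Lambda^k\rho_k(z)\chi_{B_z}(y)\leq10A$ by \eqref{rho-sum}. Integrating in $y$ gives $\Sigma_2\leq10A\Lambda^m\mu(B(Y,1))<\infty$. This proves the first assertion of Theorem \ref{t:test}.

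\subsection{The converse in ultrametric spaces}
We use the Brunn--Minkowski inequality, as was done for embeddings of finite ultrametrics in \cite{BCIS}. A related example, due to Alberti and Cs\"ornyei, is reported in \cite[Remark 1.8]{BS25}.

Let $\XX$ be ultrametric, let $E\subset\RR^m$ be compact, and let $f:E\to\XX$ be Lipschitz. After dilating $E$, we may assume that $f$ is 1-Lipschitz. Put $\theta:=\mu\res f(E)$. We must show that $W_m<\infty$ $\theta$-a.e.

Let $\mathcal B_n$ be the finite family of closed balls of radius $2^{-n}$ with positive $\theta$ measure. Points in distinct members of $\mathcal B_n$ are more than $2^{-n}$ apart. For $B\in\mathcal B_n$, let $V(B)$ be the volume of $U(f^{-1}(B),2^{-n-1})$. As $B'$ ranges over the members of $\mathcal B_{n+1}$ inside $B$, the sets $U(f^{-1}(B'),2^{-n-2})$ are disjoint, and the Minkowski sum of their union with $U(0,2^{-n-2})$ lies in $U(f^{-1}(B),2^{-n-1})$. By the Brunn--Minkowski inequality,
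\[
V(B)^{1/m}\geq\Big(\sum_{B'}V(B')\Big)^{1/m}+c_m2^{-n}.
\]
Multiplying by $\theta(B)^{1-1/m}$ and using H\"older's inequality, we obtain
\[
\theta(B)^{1-1/m}V(B)^{1/m}\geq\sum_{B'}\theta(B')^{1-1/m}V(B')^{1/m}+c_m2^{-n}\theta(B)^{1-1/m}.
\]
Summed over $B\in\mathcal B_n$ and $n\geq0$, this telescopes. Therefore,
\[
\int\sum_{n\geq0}2^{-n}\theta(B(x,2^{-n}))^{-1/m}\,d\theta(x)=\sum_{n\geq0}\sum_{B\in\mathcal B_n}2^{-n}\theta(B)^{1-1/m}<\infty.
\]
Since $\mu\geq\theta$, the integrand on the left bounds $W_m(x)$. This completes the proof of Theorem \ref{t:test}.

\section{Metric cubes and other prerequisites}\label{s:cubes}

From now on, $\XX$ is complete and $\nu$ is a doubling measure on $\XX$ with constant $D$.

\subsection{Cubes with thin boundaries}
We use the cubes of K\"aenm\"aki, Rajala, and Suomala \cite[Theorem 2.1]{KRS} with ratio $1/7$. For each $k\in\ZZ$, there is a partition of $\XX$ into Borel sets $P$ with centers $x_P$ such that
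\begin{equation}\label{round}
U(x_P,\tfrac137^{-k})\subset P\subset B(x_P,\tfrac767^{-k}).
\end{equation}
Each partition refines the one before it, and each $P$ has a \emph{central child} with the same center. By \eqref{round}, the gap between the central child and $\XX\setminus P$ is at least $\frac167^{-k}$. By doubling, there is $\lambda=\lambda(D)\in(0,\frac12]$ such that every child of $P$ has measure at least $\lambda\nu(P)$. Put
\[
K:=\log_7(1/\lambda)\qquad\text{and}\qquad\kappa:=\log_7(1/(1-\lambda)).
\]

Let $b=7^\ell$ for an integer $\ell\geq1$, and keep only every $\ell$-th partition. Thus, $\Delta_n$ denotes the partition with $k=\ell n$, and $Q_n(x)$ denotes the cube in $\Delta_n$ that contains $x$. Cubes in different levels are regarded as distinct. For $Q\in\Delta_n$, let $\Child(Q)$ be the set of cubes of $\Delta_{n+1}$ inside $Q$, and let $Q^\downarrow$ be the one with center $x_Q$. Call $R\in\Child(Q)$ \emph{outer} if $\gap(R,\XX\setminus Q)<b^{-(n+1)}$, and \emph{inner} otherwise. If any of the $\ell$ steps of ratio $1/7$ leading from $Q$ to $R$ passes to a central child, then $R$ is inner. Consequently, $Q^\downarrow$ is inner, and
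\begin{equation}\label{thin}
\nu(R)\geq b^{-K}\nu(Q)\quad\text{for all }R\in\Child(Q),\qquad\sum_{R\text{ outer}}\nu(R)\leq b^{-\kappa}\nu(Q).
\end{equation}
It is important that $K$ and $\kappa$ do not depend on $b$.

By \eqref{round}, every doubling measure $\mu$ satisfies $\mu(Q_n(x))\approx\mu(B(x,b^{-n}))$ for all $x$ and $n$. We may therefore compute $\ld_\mu$, $\ud_\mu$, and $h_\mu$ with cubes, and
\begin{equation}\label{W-cubes}
W_m(x)\lesssim\sum_{n\geq0}b^{-n}\mu(Q_n(x))^{-1/m}.
\end{equation}

\subsection{Lipschitz images}

\begin{lemma}[counting]\label{l:count}
Let $k\geq0$ and let $\Gamma\subset\XX$ be a Lipschitz image of a compact subset of $\RR^k$. For $n\geq0$, the set $\Gamma$ meets $O(b^{kn})$ cubes of $\Delta_n$. If $\mu$ is doubling, then $\ud_\mu\leq k$ at $\mu$-a.e.~point of $\Gamma$.
\end{lemma}

\begin{proof}
We can cover $\Gamma$ by $O(b^{kn})$ sets of diameter at most $b^{-n}$. Each meets a bounded number of cubes of $\Delta_n$, by \eqref{round} and doubling. The cubes of $\Delta_n$ that meet $\Gamma$ and have $\mu(Q)\leq b^{-(k+\epsilon)n}$ thus have total mass $O(b^{-\epsilon n})$. Apply the Borel--Cantelli lemma for each $\epsilon>0$.
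\end{proof}

Fix $o\in\XX$. Let $\mathcal F_i$ be the family of images of $i$-Lipschitz maps $f:E\to B(o,i)$, where $E\subset[0,1]^{m-1}$ is nonempty and compact. Every Lipschitz image of a nonempty compact subset of $\RR^{m-1}$ belongs to $\mathcal F_i$ for all large $i$.

\begin{lemma}[uniform unrectifiability]\label{l:uniform}
If $\nu$ is purely $(m-1)$-unrectifiable, then for each $i$, we have $\sup_{\Gamma\in\mathcal F_i}\nu(B(\Gamma,r))\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Suppose that $\nu(B(\Gamma_l,r_l))\geq\epsilon>0$ with $\Gamma_l\in\mathcal F_i$ and $r_l\to0$. The graphs of the corresponding maps are compact subsets of the compact space $[0,1]^{m-1}\times B(o,i)$. A subsequence converges in the Hausdorff metric. The Lipschitz inequality passes to the limit, so the limit is the graph of a map with image $\Gamma\in\mathcal F_i$. For every $r>0$, the set $B(\Gamma,r)$ contains some $B(\Gamma_l,r_l)$. Hence $\nu(\Gamma)\geq\epsilon$, a contradiction.
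\end{proof}

\subsection{Measures with prescribed densities}
The next lemma rests on the principle, used in \cite{GKS}, \cite{KRS}, and \cite[Lemma 5.5]{BS25}, that doubling is preserved if children near the boundaries of cubes are all treated alike.

\begin{lemma}[existence and doubling]\label{l:doubling}
Let $\alpha,\eta>0$. Suppose that $g:\bigsqcup_{n\geq1}\Delta_n\to[\eta,\infty)$ equals $\alpha$ on all outer cubes, and
\begin{equation}\label{normal}
\sum_{R\in\Child(Q)}g(R)\nu(R)=\nu(Q)\quad\text{for all $Q\in\Delta_n$, $n\geq0$.}
\end{equation}
Put $M(Q):=1$ on levels $n\leq0$, and $M(R):=g(R)M(Q)$ for $R\in\Child(Q)$ on the later levels. There is a unique Borel measure $\mu$ with $\mu(Q)=M(Q)\nu(Q)$ for all cubes $Q$. It is doubling, with a constant that depends only on $D$, $b$, and $\eta$.
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} By \eqref{normal}, the numbers $M(Q)\nu(Q)$ define a measure on the space of chains $Q_0\supset Q_1\supset\cdots$ with $Q_n\in\Delta_n$. Let $\mu$ be its image under the continuous map that sends a chain to the unique point of $\bigcap_n\overline{Q_n}$. At each step, the chain passes to the inner child $Q_n^\downarrow$ with conditional probability at least $\eta b^{-K}$. So almost every chain has infinitely many inner steps. The closure of an inner cube lies in its parent, and hence the limit point of such a chain belongs to every $Q_n$. It follows that $\mu$ has the stated values. It is unique because each open set is a countable disjoint union of cubes.

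\emph{Doubling.} By \eqref{thin} and \eqref{normal}, $\eta\leq g\leq b^K$. We claim that $M(R)\leq\eta^{-1}b^KM(S)$ whenever $R,S\in\Delta_n$ and $\gap(R,S)<b^{-n}$. We may assume that $n\geq1$ and $R\neq S$. Let $R_j,S_j\in\Delta_j$ be their ancestors, and let $i\geq1$ be least such that $R_i\neq S_i$. For $i<j\leq n$, we have $\gap(R_j,\XX\setminus R_{j-1})\leq\gap(R,S)<b^{-j}$. So $R_j$ is outer, and likewise $S_j$ is outer. Hence $M(R)/M(S)=g(R_i)/g(S_i)$, which proves the claim.

Given $x$ and $r$, choose $n\in\ZZ$ with $b^{-(n+1)}\leq2r<b^{-n}$. Apply the claim to $Q_n(x)$ and the cubes of $\Delta_n$ that meet $B(x,2r)$. Since $Q_{n+2}(x)\subset B(x,r)$, we get
\[
\mu(B(x,2r))\lesssim M(Q_n(x))\,\nu(B(x,4b^{-n}))\lesssim M(Q_{n+2}(x))\,\nu(Q_{n+2}(x))\leq\mu(B(x,r)).\qedhere
\]
\end{proof}

\section{Estimates for reflected measures}\label{s:reflected}

For a measure $\mu$ given by Lemma \ref{l:doubling} and $n\geq0$, write
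\[
u_n(x):=\log_b\frac{\nu(Q_0(x))}{\nu(Q_n(x))},\qquad v_n(x):=\log_b\frac{\mu(Q_0(x))}{\mu(Q_n(x))}.
\]
Both sequences are nondecreasing, $u_{n+1}-u_n\leq K$, and $u_n-v_n=\log_bM(Q_n(x))$. In particular,
\begin{equation}\label{M-bound}
M(Q)\leq b^{Kn}\quad\text{for all }Q\in\Delta_n,\ n\geq0.
\end{equation}

\begin{definition}
A \emph{barrier of slope $\delta>0$} is a sequence of functions $\beta_n:\XX\to[0,\infty)$ such that $\beta_n$ is constant on each cube of $\Delta_n$, $\beta_0=0$, and $\beta_{n+1}\geq\beta_n+\delta$. The \emph{reflection} of $u$ below $\beta$ is
\begin{equation}\label{w-def}
w_n:=\min_{0\leq j\leq n}(\beta_j+u_n-u_j).
\end{equation}
A cube $Q\in\Delta_n$, $n\geq0$, is \emph{light} if $v_n>\beta_n$ on $Q$.
\end{definition}

Formula \eqref{w-def} is the usual Skorokhod reflection: $w$ follows the increments of $u$ except when this would take it above $\beta$. We show that a doubling measure can track $w$ and at the same time avoid any given $\nu$-null set.

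\begin{lemma}[reflection]\label{l:reflect}
For each $\delta>0$, there is $b=b(D,\delta)$ with the following property. Let $\beta$ be a barrier of slope $\delta$, and let $G$ be a Borel set with $\nu(\XX\setminus G)=0$. There is a measure $\mu$ as in Lemma \ref{l:doubling}, whose doubling constant depends only on $D$ and $\delta$, such that
\begin{enumerate}
\item $g=1$ on the children of every cube that is not light;
\item $v_n(x)=w_n(x)+O_x(\log n)$ as $n\to\infty$, at $\mu$-a.e.~$x$; and,
\item $\mu(\XX\setminus G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p:=\min(1/2,\kappa/K)$. Choose $b=7^\ell$ with $b^{p\delta}\geq3$, and put $\eta:=b^{-K}$.

\emph{Definition of $\mu$.} For each cube $Q$ of level at least 0, let $Q^\circ$ be the union of its inner children. Select one inner child $J_Q$ at random, with $\mathbb P(J_Q=R)=\nu(R)/\nu(Q^\circ)$, independently for different cubes. We define $g$ level by level. Whether $Q$ is light is decided by the values of $g$ on $Q$ and its ancestors. If $Q$ is not light, put $g=1$ on its children. If $Q$ is light, put
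\[
g(R):=\begin{cases}1&\text{if $R$ is outer,}\\ \eta&\text{if $R$ is inner and $R\neq J_Q$,}\\ \eta+(1-\eta)\,\nu(Q^\circ)/\nu(R)&\text{if $R=J_Q$.}\end{cases}
\]
For every outcome, Lemma \ref{l:doubling} applies with $\alpha=1$ and yields a doubling measure $\mu$ that satisfies (1).

\emph{Proof of \textup{(3)}.} Conditionally on the selections made by the strict ancestors of $Q$, the expectation of $g(R)$ is 1 for each $R\in\Child(Q)$. By induction, $\mathbb E\,\mu(Q)=\nu(Q)$ for all cubes. By the $\pi$-$\lambda$ theorem, applied within each cube of $\Delta_0$, it follows that $\mu(E)$ is a random variable with expectation $\nu(E)$ for every Borel set $E$. Thus, (3) holds almost surely. Fix an outcome for which it does. The rest of the proof uses no randomness.

\emph{Lower bound in \textup{(2)}.} If none of $Q_0(x),\dots,Q_{n-1}(x)$ is light, then $v_n=u_n\geq w_n$. Otherwise, let $Q_j(x)$ be the last light one. Then $v_{j+1}\geq v_j>\beta_j$, and so
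\[
v_n=v_{j+1}+u_n-u_{j+1}\geq\beta_j+u_n-u_j-K\geq w_n-K.
\]

\emph{Upper bound in \textup{(2)}.} Let $Q\in\Delta_n$ be light. Separating the outer children, the inner children other than $J_Q$, and $J_Q$ itself, we find from \eqref{thin} that
\[
\sum_{R\in\Child(Q)}\left(\frac{\mu(R)}{\mu(Q)}\right)^{1-p}\leq b^{pK-\kappa}+\eta^{1-p}b^{pK}+1\leq3\leq b^{p\delta}.
\]
The left side is the $\mu$-average of $b^{p(v_{n+1}-v_n)}$ over $Q$. Since $\beta_{n+1}\geq\beta_n+\delta$, it follows that
\[
\int_Qb^{p(v_{n+1}-\beta_{n+1})}\,d\mu\leq\int_Qb^{p(v_n-\beta_n)}\,d\mu.
\]
On a cube of $\Delta_n$ that is not light, $v_{n+1}-\beta_{n+1}\leq K$. Hence, for each $Q_0\in\Delta_0$,
\[
\int_{Q_0}b^{p(v_n-\beta_n)}\,d\mu\leq(1+nb^{pK})\,\mu(Q_0).
\]
By Markov's inequality and the Borel--Cantelli lemma, at $\mu$-a.e.~$x$, we have $v_n-\beta_n\leq(3/p)\log_bn$ for all large $n$. In particular,
\begin{equation}\label{overshoot}
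\max_{j\leq n}\,(v_j-\beta_j)\leq O_x(\log n).
\end{equation}
Next, for $0\leq j\leq n$,
\[
\int_{Q_0}\frac{M(Q_j(x))}{M(Q_n(x))}\,d\mu(x)=\sum_{P\in\Delta_j,\,P\subset Q_0}M(P)\nu(P)=\mu(Q_0).
\]
So the set of $x\in Q_0$ where the integrand exceeds $n^3$ for some $j\leq n$ has measure at most $(n+1)n^{-3}\mu(Q_0)$. By the Borel--Cantelli lemma again, at $\mu$-a.e.~$x$ and for all large $n$,
\[
v_n-v_j\leq u_n-u_j+3\log_bn\quad\text{for all }j\leq n.
\]
Adding \eqref{overshoot} and minimizing over $j$ gives $v_n\leq w_n+O_x(\log n)$.
\end{proof}

We now identify barriers that give the desired rectifiability. The idea is that a Lipschitz image of a subset of $\RR^{m-1}$ meets too few light cubes to collect much mass from them, while along chains of cubes that are not light, $\mu$ imitates $\nu$.

\begin{lemma}[rectifiability]\label{l:rect}
Let $\nu$ be purely $(m-1)$-unrectifiable. Let $a_i<a_i'$ be positive integers with $a_i\to\infty$ and
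\begin{equation}\label{long-block}
b^{Ka_i}\,\nu\big(B(\Gamma,3b^{-a_i'})\big)\leq1/i\quad\text{for all $i\geq1$ and }\Gamma\in\mathcal F_i.
\end{equation}
Let $c>0$. Suppose that for all large $n$, the barrier satisfies $\beta_n\leq mn-c\sqrt n$ on $\XX$, and also $\beta_n\geq(m-1)n+c\sqrt n$ on $\XX$ if $n\in\bigcup_i[a_i,a_i']$. Then the measure $\mu$ in Lemma \ref{l:reflect} is $m$-rectifiable and purely $(m-1)$-unrectifiable.
\end{lemma}

\begin{proof}
Since $w_n\leq\beta_n$, we have $v_n\leq mn-c\sqrt n+O_x(\log n)$ at $\mu$-a.e.~$x$. Hence the series in \eqref{W-cubes} converges a.e., and $\mu$ is $m$-rectifiable by Theorem \ref{t:test}.

Let $\Gamma$ be a Lipschitz image of a nonempty compact subset of $\RR^{m-1}$, and let $i$ be large. Let $A_i$ be the set of $x\in\Gamma$ such that $Q_n(x)$ is light for some $n\in[a_i,a_i']$. Such a light cube has mass at most $b^{-(m-1)n-c\sqrt n}\mu(Q_0(x))$, and $\Gamma$ meets only finitely many cubes of $\Delta_0$. By Lemma \ref{l:count},
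\[
\mu(A_i)\lesssim_\Gamma\sum_{n\geq a_i}b^{-c\sqrt n}.
\]
If $x\in\Gamma\setminus A_i$, then $M(Q_{a_i'}(x))=M(Q_{a_i}(x))\leq b^{Ka_i}$ by Lemma \ref{l:reflect}(1) and \eqref{M-bound}. The cubes $Q_{a_i'}(x)$ lie in $B(\Gamma,3b^{-a_i'})$, so \eqref{long-block} gives $\mu(\Gamma\setminus A_i)\leq1/i$. Letting $i\to\infty$, we conclude that $\mu(\Gamma)=0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

One direction of the first assertion is trivial. For the other, let $\nu$ be doubling and purely $(m-1)$-unrectifiable. Apply Lemma \ref{l:reflect} with $\delta=\frac12$, $\beta_n=(m-\frac12)n$, and $G=\XX$. Take $a_i=i$ and use Lemma \ref{l:uniform} to choose $a_i'$ satisfying \eqref{long-block}. By Lemma \ref{l:rect}, the measure $\mu$ is $m$-rectifiable and purely $(m-1)$-unrectifiable.

For the second assertion, put
\[
w_n^t(x):=\min_{0\leq j\leq n}\big(tj+u_n(x)-u_j(x)\big).
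\]
Replacing $r$ and $R$ in \eqref{h-def} by nearby powers of $b$, and balls by cubes, shows that
\begin{equation}\label{h-cubes}
h_\nu(t,x)=\liminf_{n\to\infty}w_n^t(x)/n.
\end{equation}

\subsection{Necessity}
Assume (A). Lemma \ref{l:count} gives $s_P\leq m$. If $s_P<m-1$, then $W_{m-1}<\infty$ a.e., so $\mu$ is $(m-1)$-rectifiable by Theorem \ref{t:test}, which is absurd. Now take $\nu=\mu$. At a.e.~$x$, we have $u_j\leq s_Pj+o(n)$ uniformly for $j\leq n$. Thus, $w_n^{s_P}\geq u_n-o(n)\geq s_Hn-o(n)$, and \eqref{hyp} holds.

\subsection{Sufficiency}
Assume (B). Put $\delta:=s_H/2$ and take $b$ from Lemma \ref{l:reflect}. We build a barrier that alternates between two slopes on long blocks of levels.

\emph{The upper slope.} Let $\beta_n^+:=s_P(n+\frac12\varsigma\sqrt n)$, where $\varsigma=1$ if $s_P=m-1$, $\varsigma=-1$ if $s_P=m$, and $\varsigma=0$ otherwise. Then $\beta^+$ is a barrier of slope $s_P/2\geq\delta$, and for some $c>0$,
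\begin{equation}\label{plus}
(m-1)n+c\sqrt n\leq\beta_n^+\leq mn-c\sqrt n\quad\text{for all large }n.
\end{equation}
We claim that
\begin{equation}\label{upper}
\limsup_{n\to\infty}w_n^{s_P}(x)/n\geq s_P\quad\text{at $\nu$-a.e.~$x$.}
\end{equation}
This is clear if the minimum defining $w_n^{s_P}(x)$ is attained at $j=n$ for infinitely many $n$. Otherwise, $w_n^{s_P}-u_n=\min_{j\leq n}(s_Pj-u_j)$ is eventually constant, and \eqref{upper} follows from $\ud_\nu(x)\geq s_P$.

\emph{The lower slope.} By \eqref{h-cubes}, the function $h_\nu(t,x)$ is nondecreasing and 1-Lipschitz in $t$, and $h_\nu(t,x)\leq t$. In view of \eqref{hyp}, we may define at $\nu$-a.e.~$x$
\[
\tau(x):=\min\{t\in[s_H,s_P]:h_\nu(t,x)\geq s_H\}.
\]
This function is Borel, and by continuity,
\begin{equation}\label{lower}
\liminf_{n\to\infty}w_n^{\tau(x)}(x)/n=s_H.
\end{equation}
Let $\tau_n(x)$ be the $\nu$-average of $\tau$ over $Q_n(x)$. By the martingale convergence theorem, $\tau_n\to\tau$ $\nu$-a.e.

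\emph{The blocks.} Fix a probability measure $\tilde\nu$ with the same null sets as $\nu$. We choose integers $1=a_1<a_1'<a_2<a_2'<\cdots$ in turn. Given $a_i$, use Lemma \ref{l:uniform} and \eqref{upper} to take $a_i'$ so large that \eqref{long-block} holds and, outside of a set of $\tilde\nu$ measure $2^{-i}$,
\begin{equation}\label{event-up}
w_n^{s_P}(x)\geq(s_P-1/i)n\quad\text{for some }n\in[ia_i,a_i'].
\end{equation}
Given $a_i'$, use \eqref{lower} to take $a_{i+1}$ so large that, outside of a set of $\tilde\nu$ measure $2^{-i}$,
\begin{equation}\label{event-down}
w_n^{\tau(x)}(x)\leq(s_H+1/i)n\quad\text{for some }n\in[ia_i',a_{i+1}).
\end{equation}
Let $G$ be the set of $x$ such that \eqref{lower} holds, $\tau_n(x)\to\tau(x)$, and \eqref{event-up} and \eqref{event-down} hold for all large $i$. By the Borel--Cantelli lemma, $\nu(\XX\setminus G)=0$.

\emph{The barrier.} Put $\beta_0:=0$ and
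\[
\beta_n:=\begin{cases}\beta_n^+&\text{if }a_i\leq n\leq a_i',\\ \max\{\beta_{n-1}+\delta,\ \min(n\tau_n,\beta_n^+)\}&\text{if }a_i'<n<a_{i+1}.\end{cases}
\]
By induction, $\beta_n\leq\beta_n^+$ for all $n$, and it follows that $\beta$ is a barrier of slope $\delta$. Let $\mu$ be the measure given by Lemma \ref{l:reflect} for $\beta$ and $G$. Its doubling constant depends only on $D$ and $s_H$. By \eqref{plus} and Lemma \ref{l:rect}, it is $m$-rectifiable and purely $(m-1)$-unrectifiable. By parts (2) and (3) of Lemma \ref{l:reflect}, to prove \eqref{dims} it remains to show that at every $x\in G$,
\[
\limsup_{n\to\infty}w_n/n=s_P\qquad\text{and}\qquad\liminf_{n\to\infty}w_n/n=s_H.
\]

\emph{The upper limit.} We have $w_n\leq\beta_n^+=s_Pn+o(n)$. If $n\in[a_i,a_i']$, then $\beta_j\geq s_P(j-a_i-\sqrt n)$ for all $j\leq n$; this is trivial for $j<a_i$ and follows from $\beta_j=\beta_j^+$ for the other $j$. Hence $w_n\geq w_n^{s_P}-s_P(a_i+\sqrt n)$. For the index $n$ in \eqref{event-up}, this gives
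\[
w_n/n\geq s_P-(1+s_P)/i-s_P/\sqrt n,
\]
and the right side tends to $s_P$ as $i\to\infty$.

\emph{The lower limit.} Write $t=\tau(x)$. For all $j$, we have $\beta_j\geq\min(j\tau_j,\beta_j^+)=tj+o(j)$. Thus, $w_n\geq w_n^t-o(n)$, and $\liminf w_n/n\geq s_H$ by \eqref{lower}. For the reverse inequality, put $\epsilon_i:=\sup_{j>a_i'}|\tau_j(x)-t|$, which tends to 0. We claim that
\[
\beta_j\leq2s_Pa_i'+(t+\epsilon_i)j\quad\text{for all }j<a_{i+1}.
\]
For $j\leq a_i'$, this holds because $\beta_j\leq\beta_j^+\leq2s_Pa_i'$. For larger $j$, it follows by induction, since $\delta\leq t$. Hence $w_n\leq w_n^t+2s_Pa_i'+\epsilon_in$ for all $n<a_{i+1}$. For the index $n$ in \eqref{event-down}, this gives
\[
w_n/n\leq s_H+(1+2s_P)/i+\epsilon_i,
\]
and the right side tends to $s_H$. This completes the proof of Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:main}]
Under either alternative, at $\nu$-a.e.~$x$, we have $u_n-u_j\geq q(n-j)-o(n)$ uniformly for $j\leq n$. Since $s_P\leq q$, it follows that $w_n^{s_P}\geq s_Pn-o(n)$ and $\ud_\nu\geq q$. This gives \eqref{hyp}. Because $q>m-1$, Lemma \ref{l:count} shows that $\nu$ is purely $(m-1)$-unrectifiable.
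\end{proof}

\begin{remark}[the case $s_H=0$]
If $0=s_H<s_P$, then (A) and (B) remain equivalent when the first inequality in \eqref{hyp} is replaced by $\ld_\nu(x)=0$. Necessity is proved as before. For sufficiency, take $\delta=s_P/2$ and $\beta=\beta^+$, let $G$ be the set where \eqref{upper} holds and $\ld_\nu=0$, and note that $w_n^{s_P}-s_P\sqrt n\leq w_n\leq\min(u_n,\beta_n^+)$.
\end{remark}

\section{Proof of Theorem \ref{t:gauge}}\label{s:gauge}

\subsection{Necessity}
The space $\{0,1\}^{\mathbb N}$, in which sequences that first differ at position $n$ have distance $2^{-n/q}$, is compact, ultrametric, and Ahlfors $q$-regular. If \eqref{dini} fails and $\mu(B(x,r))\lesssim r^m\psi(r)$, then $W_m\equiv\infty$. By Theorem \ref{t:test}, $\mu$ is purely $m$-unrectifiable. So $(*)$ fails.

\subsection{Sufficiency}
Let $p=1/m$ if $m\geq2$, and let $p$ be as in the statement if $m=1$. In both cases, $0<p<1$ and $p\leq1/m$. By monotonicity of $\psi$, we have $\sum_n\psi(b^{-n})^{-p}<\infty$ for every $b>1$.

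Let $\nu$ be an Ahlfors $q$-regular measure on $\XX$. By \eqref{round}, $\nu(Q)\approx b^{-nq}$ for $Q\in\Delta_n$ and $n\geq0$, with constants independent of $b$. In particular, $\nu(Q^\downarrow)\leq C_0b^{-q}\nu(Q)$, with $C_0$ independent of $b$. Choose $b=7^\ell$ so large that
\begin{equation}\label{b-large}
b^{-\kappa}+2b^{-m}+C_0^pb^{-mp}\leq\tfrac14,\qquad\text{and }b^{q-m}\geq2\text{ if }q>m.
\end{equation}
Put $\eta:=b^{-q/(1-p)}$. Let $\alpha:=1$ if $q=m$ and $\alpha:=\eta$ if $q>m$. Our target for the density $M$ on level $n$ is
\[
\Psi_n:=b^{n(q-m)}\psi(b^{-n}).
\]
The ratios $\Psi_{n+1}/\Psi_n$ are at least $b^{q-m}$ and converge to $b^{q-m}$.

\emph{Definition of $\mu$.} We define $g$ level by level, with $g=\alpha$ on all outer cubes. Let $Q\in\Delta_n$.
\begin{enumerate}
\item If $M(Q)\leq\Psi_n$, put $g=\eta$ on the inner children other than $Q^\downarrow$, and determine $g(Q^\downarrow)\geq1$ from \eqref{normal}.
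\item If $M(Q)>\Psi_n$, give all inner children the same value of $g$, determined from \eqref{normal}.
\end{enumerate}
In case (2), the common value is 1 if $q=m$ and lies in $[1,2]$ if $q>m$, by \eqref{thin}. So $g\leq b^{q-m}$ in that case. Lemma \ref{l:doubling} gives a doubling measure $\mu$. Put $H_n(x):=M(Q_n(x))/\Psi_n$, so that
\begin{equation}\label{H}
\mu(Q_n(x))\approx H_n(x)\,b^{-mn}\psi(b^{-n}).
\end{equation}

\emph{The growth bound.} In case (1), $H_{n+1}\leq b^K$ on $Q$. In case (2), $H_{n+1}\leq H_n$ on $Q$. Hence $H_n$ is uniformly bounded, and \eqref{H} gives $\mu(B(x,r))\lesssim r^m\psi(r)$ for all $x$ and $r\leq1$. Since $\psi(r)=r^{-o(1)}$, it follows that $\ld_\mu\geq m$ everywhere. By Lemma \ref{l:count}, $\mu$ is purely $(m-1)$-unrectifiable.

\emph{Rectifiability.} For $Q\in\Delta_n$, we have
\[
\int_QH_{n+1}^{-p}\,d\mu=\left(\frac{\Psi_{n+1}}{\Psi_n}\right)^p\gamma_Q\int_QH_n^{-p}\,d\mu,\qquad\gamma_Q:=\sum_{R\in\Child(Q)}g(R)^{1-p}\,\frac{\nu(R)}{\nu(Q)}.
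\]
In case (1), we use \eqref{thin} and $g(Q^\downarrow)\nu(Q^\downarrow)\leq\nu(Q)$ to obtain
\[
\gamma_Q\leq\alpha^{1-p}b^{-\kappa}+b^{-q}+(C_0b^{-q})^p.
\]
By the choice of $\alpha$ and \eqref{b-large}, it follows that $b^{(q-m)p}\gamma_Q\leq\frac14$. Thus, $(\Psi_{n+1}/\Psi_n)^p\gamma_Q\leq\frac12$ for all large $n$. In case (2), $H_n^{-p}\leq1$ on $Q$, and $\gamma_Q\leq1$ by Jensen's inequality. Therefore, for each $Q_0\in\Delta_0$ and all large $n$,
\[
\int_{Q_0}H_{n+1}^{-p}\,d\mu\leq\frac12\int_{Q_0}H_n^{-p}\,d\mu+C\mu(Q_0),
\]
with $C$ independent of $n$. So these integrals are bounded, and hence $\sum_n(H_n\psi(b^{-n}))^{-p}<\infty$ at $\mu$-a.e.~point. Because $1/m\geq p$, the same series converges with exponent $-1/m$. By \eqref{H} and \eqref{W-cubes}, $W_m<\infty$ $\mu$-a.e. Theorem \ref{t:test} now shows that $\mu$ is $m$-rectifiable, which completes the proof.

\end{document}
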